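\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}
\newcommand{\eqdef}{\stackrel{\rm def}{=}}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\epsilon}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\maj}{maj}

\title{Twisted mahonians on parabolic quotients and their factorizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Caselli proved that the distribution of the major index with sign factorizes on a family of parabolic quotients of the symmetric group. We compute the joint distribution of inversion number and major index on this family, and we extend the factorization from the sign to all roots of unity. We then determine, among all parabolic quotients of the symmetric group, exactly those whose signed mahonian is a product of cyclotomic polynomials.
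\end{abstract}

\maketitle

\section{Introduction}
Let $\alpha=(\alpha_1,\ldots,\alpha_m)$ be a composition of $n$, and cut $\{1,\ldots,n\}$ into consecutive \emph{blocks} of sizes $\alpha_1,\ldots,\alpha_m$. The permutations in which every block appears in increasing order form a parabolic quotient $\mathscr S_\alpha$ of $S_n$, and all $2^{n-1}$ parabolic quotients arise in this way. We let
\[
A_\alpha(t,q)\eqdef\sum_{\si\in\mathscr S_\alpha}t^{\inv(\si)}q^{\maj(\si)},
\]
and we write $\mathscr S_{n,k}$ and $A_{n,k}$ when $\alpha=(1^{n-k},k)$. By a theorem of MacMahon \cite{M}, $A_\alpha(1,q)$ is a $q$-multinomial coefficient, so it has a product formula for every $\alpha$. The \emph{signed mahonian} $A_\alpha(-1,q)$ was computed for the whole group by Gessel and Simion (see \cite{Wa}). Their formula is the case $k=1$ of Caselli's theorem \cite[Corollary 3.4]{Ca}:
\begin{equation}\label{caselli}
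A_{n,k}(-1,q)=[k+1]_{(-1)^{nk+n+k}q}[k+2]_{(-1)^{k+1}q}\cdots[n]_{(-1)^{n-1}q}.
\end{equation}
Caselli derived \eqref{caselli} from a refinement by the last letter, proved by checking a recursion, and he asked for an algebraic explanation. Eu, Fu, Hsu, Liao and Sun \cite{EFHLS} later found a signed insertion lemma for a pair of consecutive letters. Their work and its extension to colored permutations by Eu, Fu and Lo \cite{EFL} give the signed mahonian for $\alpha=(1^a,k,1^b)$. It is again the product \eqref{caselli} if $k$ is odd or $b$ is even.

Our first aim is to remove the restriction $t=-1$ from Caselli's theorem. Theorem \ref{generic} gives the generating function of the polynomials $A_{n,k}(t,q)$ for an indeterminate $t$. If $\zeta$ is a primitive $d$-th root of unity and $n-k=sd+a$ with $0\le a<d$, Theorem \ref{roots} shows that
\begin{equation}\label{twisted}
A_{n,k}(\zeta,q)=\frac{(1-q^{k+a+1})(1-q^{k+a+2})\cdots(1-q^n)}{(1-q^d)^s}\,A_{k+a,k}(\zeta,q),
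\end{equation}
and it also refines this identity by the last letter. Since $A_{k,k}=1$ and $A_{k+1,k}=[k+1]_{tq}$, the case $d=2$ is \eqref{caselli}. For the whole group, \eqref{twisted} goes back to Gordon \cite{Go} and Adin--Gessel--Roichman \cite{AGR}. The reason behind it is that, at $t=\zeta$, inserting $d$ consecutive letters acts on quasisymmetric functions as multiplication by the $d$-th power sum.

Our second aim is to decide which parabolic quotients have a formula like \eqref{caselli}. The answer is the main result of the paper, Theorem \ref{main}:
\begin{equation}\label{class}
\begin{gathered}
\text{all zeros of $A_\alpha(-1,q)$ lie on the unit circle}\\
\Longleftrightarrow\quad \alpha=(1^a,k,1^b)\text{ with $k$ odd or $b$ even.}
\end{gathered}
\end{equation}
The new implication is $\Rightarrow$. It says that on no other parabolic quotient is the signed mahonian a product or a quotient of $q$-analogues. The natural obstruction is that a product of cyclotomic polynomials is palindromic up to sign. This excludes $A_{(2,2)}(-1,q)=(1+q^2)(1+q-q^2)$, but it does not exclude
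\[
A_{(2,1,2,1)}(-1,q)=(1-q^3)(1+q^2)(1-q+2q^2-3q^4+2q^6-q^7+q^8).
\]
The proof therefore has three steps. In Section \ref{extreme} we restrict $\alpha$ by comparing three coefficients at each end of the polynomial. In Section \ref{odd} we use anticommuting variables to find a simple pole of $A_\alpha(-1,q)/\prod_{i\le n}(1-q^i)$ at a root of unity of large odd order. In Section \ref{last} a congruence modulo $4$ shows that a product formula does not allow such a pole. For roots of unity of order $d\ge3$ we obtain the analogous classification only for the quotients $\mathscr S_{n,k}$ with $k\geq2$.

\section{Notation and preliminaries}\label{nota}
We let $\mathbb N\eqdef\{0,1,\ldots\}$, $[n]\eqdef\{1,\ldots,n\}$, $[n]_q\eqdef1+q+\cdots+q^{n-1}$ and $(q)_n\eqdef(1-q)\cdots(1-q^n)$. Gaussian coefficients are denoted by $\qbin{n}{k}_q$, and $\chi(n)\in\{0,1\}$ is the residue of $n$ modulo $2$. It is often convenient to replace $A_\alpha$ by
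\[
\Gamma_\alpha(t,q)\eqdef A_\alpha(t,q)/(q)_n.
\]
If each letter of the $j$-th block is replaced by $j$, then $\mathscr S_\alpha$ becomes the set of words with $\alpha_j$ letters equal to $j$, and inversions and descents are preserved.

We use Stanley's $P$-partitions \cite{St} in the following form. For $f:[n]\to\mathbb N$ let $|f|\eqdef\sum_if(i)$, and let $\si_f$ be the permutation that lists $[n]$ by decreasing value of $f$, with ties listed in increasing order. Then $\inv(\si_f)=c(f)\eqdef\#\{i<j:f(i)<f(j)\}$. The series
\[
F_\si\eqdef\sum_{f:\,\si_f=\si}z_{f(1)}\cdots z_{f(n)}
\]
is a fundamental quasisymmetric function and encodes the descent set of $\si$. At $z_i=q^i$ it becomes $q^{\maj(\si)}/(q)_n$, and its terms with $\min f=0$ add up to $q^{\maj(\si)}/(q)_{n-1}$. Hence
\begin{equation}\label{weak}
\Gamma_\alpha(t,q)=\sum_f t^{c(f)}q^{|f|},
\end{equation}
summed over all $f$ that are weakly decreasing on each block. Let $\eps_j\eqdef t^{\alpha_1+\cdots+\alpha_{j-1}}$. To obtain $t^{c(f)}$, take a factor $\eps_j$ for each positive value in the $j$-th block, and a factor $t^{-1}$ for each pair $i<i'$ in different blocks with $f(i)\ge f(i')>0$. If $E_i$ is the $i$-th elementary symmetric polynomial in $\eps_1,\ldots,\eps_m$, this gives
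\begin{equation}\label{low}
\Gamma_\alpha(t,q)=1+E_1q+\Big(E_1+t^{-1}E_2+\sum_{\alpha_j\ge2}\eps_j^2\Big)q^2+\cdots.
\end{equation}

To read $A_\alpha$ from its other end, list ties in decreasing order instead. The functions $f$ that produce $\si$ then have generating function $q^{\binom n2-\maj(\si)}/(q)_n$, and they satisfy $\#\{i<j:f(i)>f(j)\}=\binom n2-\inv(\si)$. Moreover $\si\in\mathscr S_\alpha$ if and only if $f$ is strictly decreasing on each block. Such an $f$ amounts to a \emph{configuration} $T=(T_1,\ldots,T_m)$ of subsets of $\mathbb N$ with $|T_j|=\alpha_j$. The sum $|f|$ is minimal only for the \emph{initial} configuration $T_j=\{0,\ldots,\alpha_j-1\}$. So the leading term of $A_\alpha$ in $q$ is a monomial $t^Cq^D$, and
\[
\Gamma^*_\alpha(t,q)\eqdef t^Cq^DA_\alpha(t^{-1},q^{-1})/(q)_n
\]
is a sum of weights of configurations, in which the initial one has weight $1$. An \emph{$x$-move} in $T_j$ replaces $x-1\in T_j$ by $x\notin T_j$. Every configuration is reached from the initial one by moves, and an $x$-move in $T_j$ multiplies the weight by
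\begin{equation}\label{move}
q\,t^{\#\{i>j:\ x-1\in T_i\}-\#\{i<j:\ x\in T_i\}}.
\end{equation}

\begin{lem}\label{recip}
If $|\zeta|=1$ and all zeros of $A_\alpha(\zeta,q)$ lie on the unit circle, then $\Gamma_\alpha(\zeta,q)=\Gamma_\alpha^*(\zeta,q)$.
\end{lem}
\begin{proof}
Write $A_\alpha(\zeta,q)=\prod_i(1-\xi_iq)$ with $|\xi_i|=1$. Conjugating the coefficients gives $A_\alpha(\zeta^{-1},q^{-1})=\prod_i(1-\xi_i^{-1}q^{-1})$. So the two series are proportional, and both have constant term $1$.
\end{proof}

\section{Twisted mahonians in the quotients $\mathscr S_{n,k}$}
We begin with an indeterminate $t$. Let $\mathcal P_k$ be the set of partitions $\lambda=(\lambda_1,\lambda_2,\ldots)$ with $\lambda_j=0$ for $j>k$. The case $k=0$ of the next result is Gessel's generating function for the whole group \cite[Theorem 8.5]{Ge}.

\begin{thm}\label{generic}
For all $k\geq 0$ we have
\[
\sum_{n\ge k}\frac{A_{n,k}(t,q)}{(q)_n(t)_{n-k}}\,y^{n-k}=\sum_{\lambda\in\mathcal P_k}q^{|\lambda|}\prod_{j\ge1}\prod_{i\ge\lambda_j}\frac1{1-yq^it^{j-1}}.
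\]
\end{thm}
\begin{proof}
In \eqref{weak}, fix the partition $\lambda$ formed by the last $k$ values of $f$, and the number $\mu_i$ of times that $f$ takes the value $i$ on $[n-k]$. Let $l_i=\#\{j:\lambda_j>i\}$. The sum of $t^{c(f)}$ over these $f$ is $(t)_{n-k}\prod_it^{l_i\mu_i}/(t)_{\mu_i}$. By Euler's identity,
\[
\sum_{\mu\geq0}\frac{(yq^it^{l_i})^\mu}{(t)_\mu}=\prod_{j>l_i}\frac1{1-yq^it^{j-1}},
\]
and $j>l_i$ is equivalent to $i\ge\lambda_j$.
\end{proof}

In the rest of this section $\zeta$ is a primitive $d$-th root of unity. The second identity of the next lemma is the insertion lemma of Han and of Haglund--Loehr--Remmel \cite{HLR} for $d=1$, and that of \cite[Theorem 1.3]{EFHLS} for $d=2$.

\begin{lem}\label{insert}
Let $u\in S_n$ and $0\le p\le n$. Let $I(u)$ be the set of all $\si\in S_{n+d}$ in which the letters other than $p+1,\ldots,p+d$ form the pattern $u$. Then
\[
\sum_{\si\in I(u)}\zeta^{\inv(\si)}F_\si=\zeta^{\inv(u)}F_u\cdot\sum_{i\ge0}z_i^d,
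\]
and in particular
\[
\sum_{\si\in I(u)}\zeta^{\inv(\si)}q^{\maj(\si)}=\zeta^{\inv(u)}q^{\maj(u)}\frac{(q)_{n+d}}{(q)_n(1-q^d)}.
\]
\end{lem}
\begin{proof}
Let $B=\{p+1,\ldots,p+d\}$. The condition $\si_f\in I(u)$ involves only the values of $f$ outside $B$. Fix these values, and fix the multiplicities $\mu_i$ of the values on $B$. As $B$ is an interval, the pairs with exactly one element in $B$ contribute the same amount to $c(f)$ for every arrangement of the values on $B$. Summing over the arrangements therefore produces the factor $(t)_d/\prod_i(t)_{\mu_i}$, which vanishes at $t=\zeta$ unless $f$ is constant on $B$. If $f$ is constant on $B$, the pairs that meet $B$ contribute a multiple of $d$ to $c(f)$.
\end{proof}

Summing over $u$ in a parabolic quotient, we obtain for all compositions $\beta,\gamma$
\begin{equation}\label{ones}
\Gamma_{(\beta,1^d,\gamma)}(\zeta,q)=\Gamma_{(\beta,\gamma)}(\zeta,q)/(1-q^d).
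\end{equation}
Let $A^{(j)}_{n,k}$ be the part of $A_{n,k}$ that comes from permutations with last letter $j$. For $k\geq1$ the possible last letters are $1,\ldots,n-k$ and $n$, and $A^{(n)}_{n,k}=A_{n-1,k-1}$.

\begin{thm}\label{roots}
Let $n-k=sd+a$ with $0\le a<d$.
\begin{enumerate}
\item Equation \eqref{twisted} holds.
\item If $k\ge2$, all zeros of $A_{n,k}(\zeta,q)$ lie on the unit circle if and only if $a\le1$.
\item For $j\in[n-k]$ write $j-1=s'd+a'$ and $n-k-j=s''d+a''$ with $0\le a',a''<d$, and let $n'=k+a'+a''+1$. Then
\[
A^{(j)}_{n,k}(\zeta,q)=\frac{q^{s''d}\,(q)_{n-1}}{(1-q^d)^{s'+s''}(q)_{n'-1}}\,A^{(a'+1)}_{n',k}(\zeta,q).
\]
\end{enumerate}
\end{thm}
\begin{proof}
For (1), apply \eqref{ones} $s$ times. This also proves (2) when $a\le1$. Now let $a\ge2$ and $\alpha=(1^a,k)$. By \eqref{low}, the coefficient of $q^2$ in $\Gamma_\alpha$ is $[a+1]_t+\qbin{a+1}2_t+t^{2a}$. By \eqref{move}, the coefficient of $q^2$ in $\Gamma^*_\alpha$ is
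\[
2+t[a]_t+t^2[a]_t+t^2\qbin a2_t.
\]
The four terms count two moves in the last set, one move there and one in a singleton, two moves in one singleton, and moves in two singletons. The difference of the two coefficients is $(1-t^a)(t-t^a)$. It is nonzero at $t=\zeta$, so (2) follows from Lemma \ref{recip} and (1).

For (3), $A^{(j)}_{n,k}/(q)_{n-1}$ is the part of \eqref{weak} in which $f(j)=0$ and $f(i)\ge1$ for all $i>j$. The cancellation in the proof of Lemma \ref{insert} applies to any interval of $d$ letters in $[n-k]\setminus\{j\}$. Removing such an interval produces the factor $1/(1-q^d)$ if it lies below $j$, and $q^d/(1-q^d)$ if it lies above $j$.
\end{proof}

A complete product formula is available for every residue of $n-k$ if one also prescribes a decreasing subsequence.

\begin{cor}
Let $n=j+k+sd$ with $j,k,s\in\mathbb N$. The sum of $\zeta^{\inv(\si)}q^{\maj(\si)}$ over all $\si\in\mathscr S_{n,k}$ that contain $j,j-1,\ldots,1$ as a subsequence is
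\[
(\zeta q)^{\binom j2}\qbin{j+k}{j}_{\zeta q}\frac{(q)_n}{(q)_{j+k}(1-q^d)^s}.
\]
\end{cor}
\begin{proof}
By Lemma \ref{insert} we may assume $s=0$. If the letters of $[j]$ occupy the positions $p_1,\ldots,p_j$, then $\inv(\si)=\maj(\si)=\sum_i(p_i-1)$.
\end{proof}

\section{The extreme coefficients of signed mahonians}\label{extreme}
From now on $t=-1$ unless it is displayed, so that $\eps_j=\pm1$. Let $m_x$ be the number of parts of $\alpha$ equal to $x$, and let $M$ be the number of parts greater than $1$. For $\alpha_j\ge2$ and $x\geq2$ let
\[
v_j\eqdef(-1)^{\#\{i<j:\ \alpha_i=\alpha_j\}+\#\{i>j:\ \alpha_i=\alpha_j-1\}},\qquad V_x\eqdef\sum_{\alpha_j=x}v_j.
\]

\begin{lem}\label{bottom}
If $\sum_j\eps_j=\chi(m)$ then, modulo $q^4$,
\[
\log\Gamma_\alpha\equiv\chi(m)q+\Big(\frac m2+M\Big)q^2+\Big(\frac{\chi(m)}3+M-\sum_{\alpha_j=2}\eps_j\Big)q^3.
\]
\end{lem}
\begin{proof}
Let $p=\chi(m)$ and $h=\lfloor m/2\rfloor$. Then $\prod_j(1+\eps_jz)=(1+z)^p(1-z^2)^h$, so $E_2=-h$ and $E_3=-ph$. By \eqref{low} the coefficient of $q^2$ in $\Gamma_\alpha$ is $p+h+M$.

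In degree $3$, a single value $3$ contributes $p$. The values $2,1$ contribute $M$ when they lie in one block, and they cancel in pairs otherwise. The values $1,1,1$ contribute $\sum_{\alpha_j\ge3}\eps_j+\sum_{\alpha_j\ge2}(p-\eps_j)-E_3$. The total is $p(1+h+M)+M-\sum_{\alpha_j=2}\eps_j$. Now take the logarithm, using $p^2=p$.
\end{proof}

\begin{lem}\label{top}
For every $\alpha$ we have, modulo $q^4$,
\[
\log\Gamma^*_\alpha\equiv\chi(m)q+\Big(\frac m2+\sum_{x\ge2}V_x\Big)q^2+\Big(\frac{\chi(m)}3+\chi(M)+(-1)^mV_2\Big)q^3.
\]
\end{lem}
\begin{proof}
The multiset of the indices of the moves that lead to a configuration depends only on that configuration. Let $W(x,y,\ldots)$ be the sum of the signs of the configurations with multiset $\{x,y,\ldots\}$. Let $Z=\sum W(x,y,\ldots)q_xq_y\cdots$, summed over all multisets, and let $L(x,y,\ldots)$ be the corresponding coefficient of $\log Z$. Setting every $q_x=q$ turns $Z$ into $\Gamma^*_\alpha$. The legality and the sign of an $x$-move involve only the values $x-1$ and $x$. So at $q_x=0$ the series $Z$ is the product of a series in $q_1,\ldots,q_{x-1}$ and a series in $q_{x+1},q_{x+2},\ldots$. Hence $L$ vanishes unless its arguments fill an interval.

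Put $\kappa_x=(-1)^{\#\{j:\,\alpha_j>x\}}$, $\pi_x=\chi(m_x)$, $h_x=\lfloor m_x/2\rfloor$, $w_x=\kappa_x\pi_x$ and $\bar w_x=\kappa_x(1-\pi_x)$. Then
\[
\bar w_x+w_x=\kappa_x,\qquad\bar w_x-w_x=\kappa_{x-1},\qquad\kappa_{x-1}\pi_x=-w_x.
\]
Put also $\rho_x(j)=(-1)^{\#\{i>j:\,\alpha_i=x\}}$, so that
\begin{equation}\label{rho}
\sum_{\alpha_l=x}\rho_x(l)=\pi_x,\qquad\sum_{\alpha_l=x,\ l>j}\rho_x(l)=\frac{1-\rho_x(j)}2,\qquad\sum_{\alpha_j=x+1}v_j\rho_x(j)=\pi_{x+1}.
\end{equation}
We use two consequences of \eqref{move}.
\begin{itemize}
\item[(A)] Suppose that $g$ sets contain both $x-1$ and $x$, that $b$ sets contain only $x-1$, and that none contains only $x$. Then the signs of all ways of making $x$-moves in $i$ sets add up to $(-1)^{gi}\qbin bi_{-1}$, as one sees by making the moves from right to left. Recall that $\sum_i\qbin bi_{-1}q^i=(1+q)^{\chi(b)}(1+q^2)^{\lfloor b/2\rfloor}$.
\item[(B)] If the other sets are initial, an $x$-move in $T_j$ has sign $\kappa_x\rho_x(j)$ when $\alpha_j\le x$, and the opposite sign when $\alpha_j>x$.
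\end{itemize}
By (A) we have $W(x)=L(x)=w_x$, $W(x,x)=h_x$, $L(x,x)=h_x-\pi_x/2$ and $L(x,x,x)=w_x/3$.

Now let $y=x+1$ and $z=x+2$. A \emph{jump} of $T_j$ is an $\alpha_j$-move followed by an $(\alpha_j-1)$-move. By (B), a jump from the initial configuration has sign $v_j$. We claim that
\begin{align*}
W(x,y)&=w_x\bar w_y+V_y,\\
W(x,y,y)&=w_x(h_y+\pi_y)-V_y\bar w_y,\\
W(x,x,y)&=h_xw_y+V_y\bar w_x+w_y,\\
W(x,y,z)&=w_x\bar w_y\bar w_z+V_y\bar w_z-V_z\bar w_x.
\end{align*}
In each line, the first term counts the configurations in which only the largest elements of the sets have moved. It comes from (A), with the moves made in increasing order of index. In every other configuration exactly one set $T_j$ jumps, and we make this jump first. This settles $W(x,y)$. For the third move there are two cases.

Suppose that $\alpha_j=y$. By (A), a further $y$-move contributes $-\kappa_y\chi(m_y-1)=-\bar w_y$, and a further $z$-move contributes $\kappa_z\chi(m_z+1)=\bar w_z$. A further $x$-move takes place in a set $T_l$ of size $x$. Since $T_j$ has lost $x-1$, the sign in (B) is reversed when $l<j$. By \eqref{rho} these moves contribute $\bar w_x-\kappa_x\rho_x(j)$, and the sum over $j$ with the signs $v_j$ is $V_y\bar w_x+w_y$.

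Suppose that $\alpha_j=z$, so that an $x$-move remains. Since $T_j$ has lost $x$, the sign of an $x$-move in a set $T_l$ of size $x$ is reversed when $l>j$. These moves contribute $\kappa_x\rho_x(j)-\bar w_x$. The move can also be made in $T_j$ itself, with sign $-\kappa_x\rho_x(j)$. The total is $-\bar w_x$, and the claim is proved.

Passing to the logarithm, we find
\begin{align*}
L(x,y)&=W(x,y)-w_xw_y=V_y+\pi_x,\\
L(x,y,y)&=W(x,y,y)-w_xh_y-L(x,y)w_y=-\kappa_yV_y-2\pi_xw_y,\\
L(x,x,y)&=W(x,x,y)-h_xw_y-L(x,y)w_x=\kappa_{x-1}V_y+w_y-w_x,\\
L(x,y,z)&=W(x,y,z)-W(x,y)w_z-w_xL(y,z)=\kappa_yV_y-\kappa_xV_z+\pi_x\kappa_y.
\end{align*}
The last three lines add up to $\kappa_{x-1}V_{x+1}-\kappa_xV_{x+2}+w_{x+1}$. The lemma follows by summing over $x\ge1$, because $\kappa_0=(-1)^m$, $\sum_{x\ge1}w_x=\chi(m)$ and $\sum_{x\ge2}w_x=\chi(M)$.
\end{proof}

Let $\eta_j\eqdef\eps_j$ if $\alpha_j$ is even, and $\eta_j\eqdef0$ if $\alpha_j$ is odd.

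\begin{prop}\label{shape}
Suppose that $\Gamma_\alpha=\Gamma^*_\alpha$. Then
\begin{equation}\label{first}
\sum_j\eta_j=\chi(m)-\chi(n).
\end{equation}
If moreover $M\ge2$, then $\alpha$ has at least two even parts, and one of the following holds.
\begin{itemize}
\item[(a)] $n$ is even and $\sum_j\eta_j=0$.
\item[(b)] $n$ is odd, and the $i$-th part equal to $2$ has $\eta_j=(-1)^i$. At most one part exceeds $2$, and such a part has $\eta_j=-1$.
\end{itemize}
\end{prop}
\begin{proof}
The coefficients of $q$ give $\sum_j\eps_j=\chi(m)$. The signs of the odd parts alternate and add up to $\chi(n)$, which proves \eqref{first}. Now Lemma \ref{bottom} applies. Comparing it with Lemma \ref{top}, we get $v_j=1$ whenever $\alpha_j\geq 2$, and then
\begin{equation}\label{third}
M-\sum_{\alpha_j=2}\big(\eps_j+(-1)^m\big)=\chi(M).
\end{equation}
Let $M\ge2$. If $m$ were odd, the left-hand side would be at least $M$. So $m$ is even, and the sum of \eqref{first} and \eqref{third} is
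\[
\sum_{\alpha_j\ge3}(1+\eta_j)=\chi(M)-\chi(n).
\]
If $n$ is even, this allows at most one odd part greater than $1$. So there is an even part, and there are at least two because $\sum_j\eta_j=0$.

If $n$ is odd, every part greater than $2$ has $\eta_j=-1$. So all $M$ parts greater than $1$ are even, and $m_1$ is odd. The condition $v_j=1$ says that the number of parts $1$ after the $i$-th part $2$ has the parity of $i-1$. Hence this part has $\eta_j=(-1)^i$. Finally, \eqref{first} becomes $\chi(m_2)+M-m_2=1$, so $M-m_2\le1$.
\end{proof}

\section{Signed mahonians at roots of unity of odd order}\label{odd}
Let $x_1,\ldots,x_m$ be variables with $x_ix_j=-x_jx_i$ for $i\ne j$. Their squares are central. For $\beta\in\mathbb N^m$ let $x^\beta=x_1^{\beta_1}\cdots x_m^{\beta_m}$, and define $A_\beta$ and $\Gamma_\beta$ by ignoring the zero entries of $\beta$. With $H(u)\eqdef(1-ux_1)^{-1}\cdots(1-ux_m)^{-1}$, Equation \eqref{weak} reads
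\begin{equation}\label{phi}
\Phi\eqdef\sum_{\beta\in\mathbb N^m}\Gamma_\beta\,x^\beta=\cdots H(q^2)H(q)H(1),
\end{equation}
where $H(q^i)$ records the letters on which $f$ equals $i$. This is a standard ordered product of noncommutative symmetric functions \cite{GKL}, evaluated on skew-commuting variables as in \cite{TU}. The following identities are a form of the relations among the odd symmetric functions of Ellis and Khovanov \cite{EK}. We include a short proof.

\begin{lem}\label{rel}
Fix sequences $\beta,\gamma$ and let $\langle a,b\rangle=\Gamma_{(\beta,a,b,\gamma)}$. Then
\begin{enumerate}
\item $\langle a,b\rangle=\langle b,a\rangle$ if $a+b$ is even;
\item $\langle2i+1,2j\rangle+\langle2j,2i+1\rangle$ is symmetric in $i,j\ge0$;
\item $\langle2i-1,2j\rangle-\langle2j,2i-1\rangle$ is symmetric in $i,j\ge1$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $x,x'$ be the two adjacent variables concerned, and put $y=x^2$, $y'=x'^2$, $X=x+x'$ and $Y=xx'$. Then $X^2=y+y'$, $Y^2=-yy'$ and $XY=-YX=yx'-y'x$. So the span $\mathcal B$ of $1,Y,X,XY$ over the symmetric series in $y,y'$ is a graded algebra. It contains
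\[
(1-ux)^{-1}(1-ux')^{-1}=\frac{1+uX+u^2Y}{(1-u^2y)(1-u^2y')}.
\]
The other variables commute with homogeneous elements of $\mathcal B$ up to sign. Hence \eqref{phi} shows that $\sum_{a,b}\langle a,b\rangle x^ax'^b\in\mathcal B$. The even part of this series gives (1). Its odd part has the form $Gx+G'x'$, where $G=g-y'h$ and $G'=g+yh$ with $g,h$ symmetric. So $G'-G$ and $yG+y'G'$ are symmetric, and these two statements are (2) and (3).
\end{proof}

Fix a composition $\alpha$ with a part greater than $1$, and let
\[
a_j\eqdef\lfloor\alpha_j/2\rfloor,\qquad r_j\eqdef a_1+\cdots+a_j,\qquad r\eqdef r_m,\qquad e\eqdef2r+1.
\]
Let $\omega$ be a primitive $e$-th root of unity and let $Q=\omega^{-2}$, which is again primitive. For a sequence $\beta$ with sum $e$ put $K(\beta)=A_\beta(-1,\omega)$. Let $\beta^{(j)}$ be obtained from $(2a_1,\ldots,2a_m)$ by adding $1$ to the $j$-th entry.

\begin{lem}\label{value}
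The number $K_0=K(1,2a_1,\ldots,2a_m)$ is nonzero, and
\[
K(\beta^{(j)})=\tfrac12(Q^{r_{j-1}}+Q^{r_j})K_0.
\]
\end{lem}
\begin{proof}
In a word of length $e$, replace the $b$ copies of the largest letter by a new smallest letter. The parity of $\inv$ changes by $b(e-b)$, which is even. A maximal run of this letter in positions $i+1,\ldots,l$ contributed $l$ to $\maj$ modulo $e$, and it now contributes $i$. So $\maj$ decreases by $b$ modulo $e$, and $K(b,\beta)=\omega^{-b}K(\beta,b)$.

Let $\beta$ have a single odd entry. By this identity and Lemma \ref{rel}(1), $K(\beta)$ is multiplied by $Q^l$ when the odd entry moves to the right past an entry $2l$. When the odd entry comes first, the order of the even entries is irrelevant. Put $K_{i,l}=K(2i+1,2l,\gamma)$, where $\gamma$ is fixed and has even entries. Parts (2) and (3) of Lemma \ref{rel} become
\[
(1+Q^l)K_{i,l}=(1+Q^i)K_{l,i},\qquad(1-Q^l)K_{i,l}=(1-Q^{i+1})K_{l-1,i+1},
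\]
the second for $l\ge1$. The first identity with $(i,l)=(a_j,0)$ gives the formula for $K(\beta^{(j)})$. None of the coefficients vanishes, since $e$ is odd and $i+l\le r$. So for $l\ge1$ the number $K_{i,l}$ is a nonzero multiple of $K_{l-1,i+1}$, and hence of $K_{i+1,l-1}$. Absorbing the even entries one at a time, we find that $K_0$ is a nonzero multiple of $K(e)=1$.
\end{proof}

The next proof is suggested by Klyachko's theorem \cite{Kl} that $\sum_{\si\in S_e}\omega^{\maj(\si)}\si$ is a Lie element. Anticommuting variables have few Lie elements, and this controls the pole at $\omega$.

\begin{thm}\label{pole}
The rational function $\Gamma_\alpha(-1,q)$ has at most a simple pole at $q=\omega$. Its residue is a nonzero multiple of
\[
R_\alpha(Q)\eqdef\sum_{\alpha_j\ \mathrm{odd}}\eps_j(Q^{r_{j-1}}+Q^{r_j})=1-(-1)^nQ^r-\sum_j\eta_j(Q^{r_{j-1}}-Q^{r_j}).
\]
\end{thm}
\begin{proof}
The two expressions agree because $\sum_j(\eps_jQ^{r_{j-1}}-\eps_{j+1}Q^{r_j})$ telescopes, where $\eps_{m+1}=(-1)^n$.

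Call $\sum_j\lfloor\beta_j/2\rfloor$ the \emph{height} of $x^\beta$. Height is superadditive, so we may work in the finite-dimensional algebra in which all monomials of height greater than $r$ are zero. There the monomials of height $r$ span an ideal $I$ with $I^2=0$.

Let $\mathfrak g$ be the span of the monomials other than $1$ with at most two odd exponents. If the product of two of them has more than two odd exponents, then they commute. So $\mathfrak g$ is a Lie algebra. It contains every $\log(1-ux_j)$, so $\log\Phi\in\mathfrak g$ by \eqref{phi} and the Baker--Campbell--Hausdorff formula. The monomials of $\mathfrak g$ of degree at least $e$ have degree $e$ or $e+1$ and lie in $I$.

Subscripts will denote homogeneous components, and ``regular'' will mean regular at $q=\omega$. The coefficients of $\Phi_i$ have denominator $(q)_i$. So $\Phi_i$ is regular for $i<e$, and $\Phi_e$ has at most a simple pole. Let $\Psi$ be the exponential of the part of $\log\Phi$ of degree less than $e$. Then $\Psi$ is regular, and it agrees with $\Phi$ both in degrees less than $e$ and modulo $I$. Hence $\Phi=(1+N)\Psi$ with $N\in I$, and $N=\log(\Phi\Psi^{-1})\in\mathfrak g$. It follows that $N=N_e+N_{e+1}$, where
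\[
N_e=\Phi_e-\Psi_e,\qquad N_{e+1}=\Phi_{e+1}-\Psi_{e+1}-N_e\Phi_1.
\]
By \eqref{phi} we have $\Phi=\big(\sum_iq^i\Phi_i\big)H(1)$. So, up to regular terms, $N_{e+1}$ equals
\[
\Big(\frac{q^e}{1-q^{e+1}}-\frac1{1-q}\Big)\Phi_e\cdot(x_1+\cdots+x_m).
\]
The first factor vanishes at $\omega$, so $N_{e+1}$ is regular. Therefore $\Phi$ has at most a simple pole, with residue $P\Psi(\omega)$, where $P$ is the common residue of $N_e$ and $\Phi_e$.

The element $P$ is a nonzero multiple of $\sum_{|\beta|=e}K(\beta)x^\beta$. Since $P\in\mathfrak g$, only those $\beta$ with exactly one odd entry occur in it. Among these, $x^\beta$ divides $x^\alpha$ exactly when $\beta=\beta^{(j)}$ with $\alpha_j$ odd, and then $x^{\beta}x^{\alpha-\beta}=\eps_jx^\alpha$. The monomial $x^{\alpha-\beta}$ is a product of $o-1$ distinct variables, where $o$ is the number of odd parts of $\alpha$. Its coefficient in $\Psi(\omega)$ is $\Gamma_{(1^{o-1})}(-1,\omega)$, which is independent of $j$ and nonzero by \eqref{ones}. The theorem now follows from Lemma \ref{value}.
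\end{proof}

\section{Parabolic quotients with a product formula}\label{last}
The polynomial $A_\alpha(-1,q)$ has integer coefficients, constant term $1$ and leading coefficient $\pm1$. By Kronecker's theorem, its zeros all lie on the unit circle if and only if it is a product of cyclotomic polynomials up to sign. In this case we say that it is \emph{cyclotomic}.

\begin{lem}\label{parity}
Suppose that $m\ge2$ and that $A_\alpha(-1,q)$ is cyclotomic. Let $e$ be an odd integer with $e>\alpha_i+\alpha_j$ for all $i\ne j$. Then $\Gamma_\alpha(-1,q)$ has even order at each primitive $e$-th root of unity.
\end{lem}
\begin{proof}
The function $\Gamma_\alpha(1,q)=\prod_j1/(q)_{\alpha_j}$ has order $0$ at such a root, so we may consider $U=\Gamma_\alpha(-1,q)/\Gamma_\alpha(1,q)$ instead. We have $(-1)^{c(f)}\equiv1+2c(f)\pmod4$, and $c(f)$ is a sum of contributions from pairs of blocks. So \eqref{weak} gives
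\[
U\equiv1+2G\pmod{4\mathbb Z[[q]]},\qquad G=\sum_{i<j}\frac{(q)_{\alpha_i}(q)_{\alpha_j}}{(q)_{\alpha_i+\alpha_j}}\,\frac{\partial A_{(\alpha_i,\alpha_j)}}{\partial t}(1,q).
\]
By hypothesis $U$ is a finite product of integer powers of binomials $1-q^j$. Let $\theta_j=(1+q^j)/(1-q^j)$. Using $1-q^{2j}=\theta_j(1-q^j)^2$ repeatedly, we write $U$ as a finite product
\[
U=\prod_j\theta_j^{b_j}\prod_{j\text{ odd}}(1-q^j)^{c_j}.
\]
Modulo $2$ we have $U\equiv1$ and $\theta_j\equiv1$, so the second product is $1$ in $\mathbb F_2(q)$. If $j$ were the largest index with $c_j\ne0$, that product would have a zero or a pole at an element of order $j$ in $\overline{\mathbb F}_2$. Hence all $c_j$ vanish, and the order we are looking for is $-\sum_{e\mid j}b_j$. Since $\theta_j=1+2q^j/(1-q^j)$, we also get
\[
G=\sum_jb_j\frac{q^j}{1-q^j}\qquad\text{in }\mathbb F_2(q).
\]
Let $\xi\in\overline{\mathbb F}_2$ have order $e$. The left-hand side is regular at $\xi$, because $e>\alpha_i+\alpha_j$. The function $q^j/(1-q^j)$ has a pole at $\xi$ only if $e\mid j$. If $j$ is an odd multiple of $e$, its principal part is $\xi/(q-\xi)$. If $j$ is $2^l$ times such a multiple, squaring $l$ times shows that the principal part is $(\xi/(q-\xi))^{2^l}$. So for each $l$ the corresponding $b_j$ have even sum, and $\sum_{e\mid j}b_j$ is even.
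\end{proof}

We can now prove \eqref{class}.

\begin{thm}\label{main}
Let $\alpha$ be a composition of $n$. The signed mahonian $A_\alpha(-1,q)$ is cyclotomic if and only if $\alpha=(1^a,k,1^b)$ with $k$ odd or $b$ even. In this case it equals $A_{n,k}(-1,q)$.
\end{thm}
\begin{proof}
Let $\alpha=(1^a,k,1^b)$. We have $A_\alpha(-1,q)=A_{n,k}(-1,q)$ by \eqref{ones} if $b$ is even, and by Lemma \ref{rel}(1) if $k$ is odd. This polynomial is cyclotomic by Theorem \ref{roots}(1) with $d=2$.

Conversely, let $A_\alpha(-1,q)$ be cyclotomic. By Lemma \ref{recip}, Proposition \ref{shape} applies. If $M\le1$ then $\alpha=(1^a,k,1^b)$. For even $k$, Equation \eqref{first} reads $(-1)^a=(-1)^{a+b}$, so $b$ is even.

Suppose now that $M\ge2$, and use the notation of Section \ref{odd}. We have $\alpha_i+\alpha_j\le2r<e$ for $i\ne j$. This is clear if both parts are even. Otherwise some third part is even, because there are at least two even parts, and then $\alpha_i+\alpha_j\le2(a_i+a_j+1)\le2r$. By Lemma \ref{parity}, $\Gamma_\alpha(-1,q)$ cannot have a simple pole at $\omega$. By Theorem \ref{pole}, $R_\alpha(Q)=0$ for every primitive $e$-th root of unity $Q$. We show that this fails in both cases of Proposition \ref{shape}.

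In case (a) we have
\[
R_\alpha(Q)=\sum_j(1-\eta_j)(Q^{r_{j-1}}-Q^{r_j}).
\]
Take $Q=\exp(2\pi\sqrt{-1}/e)$. The real parts of $1,Q,\ldots,Q^r$ are strictly decreasing, so every summand has nonnegative real part. Since there are even parts and $\sum_j\eta_j=0$, one of them has $\eta_j=-1$, and its summand has positive real part. So $R_\alpha(Q)\ne0$.

In case (b), let $2a$ be the part greater than $2$, and let $u$ be the number of parts $2$ that precede it. If there is no such part, put $a=u=0$. Then $r=m_2+a$ and
\[
R_\alpha(Q)=1+Q^r+Q^u(1-Q^a)+(1-Q)\Big(\sum_{i=0}^{u-1}(-Q)^i+Q^a\sum_{i=u}^{m_2-1}(-Q)^i\Big).
\]
With $u'=u+1-\chi(u)$ and $r'=r+1-\chi(m_2)$, this gives
\[
(1+Q)R_\alpha(Q)=2\big(1+Q^{u'}+Q^{r'}-Q^{u'+a}\big).
\]
Four complex numbers of modulus $1$ with sum zero split into two pairs of opposite numbers. Here one pair would consist of two of $1,Q^{u'},Q^{r'}$, which is impossible because $Q$ has odd order. So again $R_\alpha(Q)\ne0$. This contradiction shows that $M\le1$.
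\end{proof}

The following problem remains open. Lemmas \ref{rel} and \ref{value} use $t^2=1$, so the proof above does not apply to it.

\begin{prob}
Let $\zeta$ be a root of unity of order at least $3$. Extend Theorem \ref{roots}(2) by finding all $\alpha$ for which every zero of $A_\alpha(\zeta,q)$ lies on the unit circle. Can such a composition have two parts greater than $1$?
\end{prob}

\end{document}
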